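\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\oD}{\overline{D}}
\newcommand{\oN}{\overline{N}}
\newcommand{\oR}{\overline{R}}
\newcommand{\av}[1]{\langle #1 \rangle}

\begin{document}

\title[Rank deviation formulas for overpartitions]{A short proof of the rank deviation formulas for overpartitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11P83, 05A17, 11F27, 11F37.}
\keywords{Overpartitions, rank, $M_2$-rank, Appell--Lerch series, Lambert series}

\begin{abstract}
We give a short proof of the formulas of Lovejoy and Osburn for the deviations of the rank and the $M_2$-rank of overpartitions. The transformation theory of Appell--Lerch series is replaced by one elementary lemma on Lambert series, which produces both families of theta quotients in the formulas. We assume only the triple product identity and the two rank generating functions.
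\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n$ as an unordered sum of positive integers. Choosing, for each part size that occurs, whether to overline its first occurrence gives an overpartition \cite{cl}. If an overpartition $\pi$ has largest part $\ell(\pi)$ and $n(\pi)$ parts, of which $n_o(\pi)$ are odd and not overlined, then its rank is $\ell(\pi)-n(\pi)$ and its $M_2$-rank \cite{Lo2} is
\[
\Bigl\lceil \frac{\ell(\pi)}{2} \Bigr\rceil - n(\pi) + n_o(\pi) - \chi(\text{the largest part is odd and not overlined}).
\]
Here $\chi$ takes the value $1$ on true statements and $0$ on false ones. Both ranks of the empty overpartition are $0$. We use the subscript $d=1$ for the rank and $d=2$ for the $M_2$-rank. Let $M \geq 2$. Among the $\overline{p}(n)$ overpartitions of $n$, let $\oN_d(a,M,n)$ count those for which the relevant rank is $a$ modulo $M$. The rank deviations are
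\[
\oD_d(a,M) := \sum_{n \geq 0} \Bigl( \oN_d(a,M,n) - \frac{\overline{p}(n)}{M} \Bigr) q^n .
\]

For ordinary partitions, the deviations were determined for every modulus by Hickerson and Mortenson \cite{hm2}, as an application of their theory \cite{hm1} of the Appell--Lerch series
\begin{equation} \label{al}
m(x,q,z) := \frac{1}{j(z;q)} \sum_{r \in \Z} \frac{(-1)^r q^{\binom{r}{2}} z^r}{1-q^{r-1}xz}.
\end{equation}
Throughout, $0<|q|<1$, $(x;q)_\infty := \prod_{k \geq 0}(1-xq^k)$, $J_n := (q^n;q^n)_\infty$ and
\begin{equation} \label{jtp}
j(z;q) := (z;q)_\infty (q/z;q)_\infty (q;q)_\infty = \sum_{r \in \Z} (-1)^r q^{\binom{r}{2}} z^r,
\end{equation}
the last equality being Jacobi's triple product identity. We abbreviate $j(z_1;q)\cdots j(z_r;q)$ to $j(z_1,\dots,z_r;q)$ and put $\zeta_M := e^{2\pi i/M}$.

Lovejoy and Osburn \cite{LO} carried this method over to overpartitions. Allen, Osburn and Storzer \cite{AOS} then extended their results to the $M_d$-rank by the same strategy, and we know of no other proof. The purpose of this note is to give a simpler one.

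The formulas involve the theta quotients
\begin{equation} \label{delta}
\Delta(x,z_1,z_0;q) := \frac{z_0 J_1^3\, j(z_1/z_0,\, xz_0z_1;q)}{j(z_0,\, z_1,\, xz_0,\, xz_1;q)}
\end{equation}
and
\begin{multline} \label{psi}
\Psi_k^n(x,z,z';q) := -\frac{x^k z^{k+1} J_{n^2}^3}{j(z;q)\, j(z';q^{n^2})} \\
\times \sum_{t=0}^{n-1} \frac{q^{\binom{t+1}{2}+kt} (-z)^t\, j\bigl(-q^{\binom{n+1}{2}+nk+nt}(-z)^n/z',\ q^{nt}(xz)^n z';\, q^{n^2}\bigr)}{j\bigl(-q^{\binom{n}{2}-nk}(-x)^n z',\ q^{nt}(xz)^n;\, q^{n^2}\bigr)} .
\end{multline}
A change of base in \eqref{delta} or \eqref{psi} applies to the factors $J_1$ and $J_{n^2}$ as well. We set
\begin{align*}
\Theta_1(a,M) &:= -\frac{2}{M} \sum_{s=1}^{M-1} \zeta_M^{-as}(1-\zeta_M^s)\, \Delta(\zeta_M^{-2s}q, \zeta_M^s, -1; q^2), \\
\Theta_2(a,M) &:= \frac{2}{M} \sum_{s=1}^{M-1} \zeta_M^{-as}(1-\zeta_M^s)\, \Delta(\zeta_M^{s}q, q, -1; q^2).
\end{align*}
Non-zero parameters are called generic when no denominator in the identity at hand vanishes. The following are Theorems 1.1 and 1.2 of \cite{LO}.

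\begin{theorem}[Lovejoy--Osburn] \label{thm1}
Suppose that $2 \leq a \leq M$ and that $z'$, $z''$ are generic.
\begin{itemize}
\item[($i$)] For even $a$ and even $M$,
\begin{align*}
\oD_1(a,M) + \oD_1(a-1,M) &= \chi(a=M) + 2(-1)^{\frac a2} q^{-\frac{a^2}{4}} m\bigl((-1)^{\frac M2+1} q^{\frac{M^2}{4}-\frac{aM}{2}}, q^{\frac{M^2}{2}}, z'\bigr) \\
&\quad - 2q^{-1} \Psi_{\frac a2-1}^{\frac M2}(q^{-1},-1,z';q^2) + \Theta_1(a,M).
\end{align*}
\item[($ii$)] For even $a$ and odd $M$,
\begin{align*}
\oD_1(a,M) + \oD_1(a-1,M) &= -2(-1)^{\frac{2M-a}{2}} q^{-(\frac{2M-a}{2})^2} m(q^{M(a-M)}, q^{2M^2}, z') \\
&\quad + 2(-1)^{\frac{M+1-a}{2}} q^{-(\frac{M+1-a}{2})^2} m(q^{M(a-1)}, q^{2M^2}, z'') \\
&\quad - 2\Psi_{\frac{2M-a}{2}}^{M}(q,-1,z';q^2) + 2\Psi_{\frac{M+1-a}{2}}^{M}(q,-1,z'';q^2) + \Theta_1(a,M).
\end{align*}
\item[($iii$)] For odd $a$ and odd $M$,
\begin{align*}
\oD_1(a,M) + \oD_1(a-1,M) &= \chi(a=M) - 2(-1)^{\frac{M-a}{2}} q^{-(\frac{M-a}{2})^2} m(q^{Ma}, q^{2M^2}, z') \\
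&\quad + 2(-1)^{\frac{2M-a+1}{2}} q^{-(\frac{2M-a+1}{2})^2} m(q^{M(a-M-1)}, q^{2M^2}, z'') \\
&\quad - 2\Psi_{\frac{M-a}{2}}^{M}(q,-1,z';q^2) + 2\Psi_{\frac{2M-a+1}{2}}^{M}(q,-1,z'';q^2) + \Theta_1(a,M).
\end{align*}
\end{itemize}
\end{theorem}

\begin{theorem}[Lovejoy--Osburn] \label{thm2}
Suppose that $1 \leq a \leq M-1$ and that $z'$, $z''$ are generic. Then
\begin{align*}
\oD_2(a,M) + \oD_2(a-1,M) &= \chi(a=1) + 2(-1)^a q^{-a^2} m\bigl((-1)^{M+1} q^{M^2-2Ma}, q^{2M^2}, z'\bigr) \\
&\quad + 2(-1)^a q^{-(a-1)^2} m\bigl((-1)^{M+1} q^{M^2-2M(a-1)}, q^{2M^2}, z''\bigr) \\
&\quad + 2\Psi_a^M(q,-1,z';q^2) - 2\Psi_{a-1}^M(q,-1,z'';q^2) + \Theta_2(a,M).
\end{align*}
\end{theorem}

Besides functional equations for \eqref{al}, the proof in \cite{LO} imports three substantial identities. One converts the rank generating function into an Appell--Lerch series \cite[Eq.~(4.7)]{hm1}, a second changes the last argument of that series \cite[Theorem 3.3]{hm1}, and a third averages it over roots of unity \cite[Theorem 3.9]{hm1}.

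We assume none of these. Our observation is that every series which has to be evaluated is of the form $\sum_t c_t/(1-p^tw)$, where $\sum_t c_t=1$ and, for some $n$, the ratio $c_{t-n}/c_t$ is a monomial in $p^{-t}$. Lemma \ref{key} evaluates these series, and its proof consists of a shift of the summation index and a comparison of simple poles. The ratio supplies the argument of the Appell--Lerch series, and each of $n$ poles supplies one theta quotient. With one pole we pass directly from either rank generating function to the corresponding $\Delta$. With $n$ poles we obtain $\Psi_k^n$, summand by summand. No series has to be split into several Appell--Lerch series, and no sum of theta functions has to be recombined.

\begin{remark}
The technique behind Lemma \ref{key} is classical. Its second step is Hermite's decomposition of an elliptic function of the second kind into simple elements \cite{He}, and series like \eqref{al} go back to Appell's analogue for the third kind \cite{Ap}. Arguments with functional equations and poles entered the study of ranks with Atkin and Swinnerton-Dyer \cite{ASD}. The case $n=\nu=1$ of the lemma is the change of $z$ formula \cite[Theorem 3.3]{hm1}, which Zwegers proves in a similar way \cite[Proposition 1.4]{Zw}. The point here is that the general case is no harder than this one and does the work of all three identities. From \cite{LO} we keep the idea of multiplying the generating function by $1+w$ and averaging over roots of unity.
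\end{remark}

The rest of the paper has three sections. Section 2 contains the lemma and its two applications. Theorems \ref{thm1} and \ref{thm2} are deduced in Section 3. Section 4, which is not needed for the proofs, applies the lemma to the $M_d$-rank.

\section{Preliminaries}

The product in \eqref{jtp} shows that $j(z;q)$ has simple zeros at the integral powers of $q$ and no others, that $j(q;q^2)=J_1^2/J_2=(q;q)_\infty/(-q;q)_\infty$, and that
\begin{equation} \label{jrules}
j(qz;q) = -z^{-1} j(z;q), \qquad j(q/z;q) = j(z;q), \qquad j(z;q) = \frac{J_1}{J_2^2}\, j(z,qz;q^2).
\end{equation}
Hence, if $z$ is not an integral power of $q$, Kronecker's function
\[
K(u,z;q) := \frac{J_1^3\, j(uz;q)}{j(u,z;q)}
\]
is holomorphic in $u \in \C^*$ apart from simple poles at the integral powers of $q$, and
\begin{equation} \label{Krules}
K(qu,z;q) = z^{-1}K(u,z;q), \qquad \lim_{u \to 1}\, (1-u)K(u,z;q) = 1.
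\end{equation}
Putting $r=t+1$ in \eqref{al} gives
\begin{equation} \label{mb}
m(x,q,z) = \sum_{t \in \Z} \frac{b_t}{1-q^t xz}, \qquad b_t := \frac{q^{\binom{t+1}{2}}(-z)^{t+1}}{j(z;q)},
\end{equation}
and these coefficients satisfy
\begin{equation} \label{brules}
b_{t-n} = q^{\binom n2 - nt}(-z)^{-n}\, b_t, \qquad \sum_{t \in \Z} b_t = 1.
\end{equation}

\begin{lemma} \label{key}
Let $0<|p|<1$, let $n$ be a positive integer, and let $X(w)=\gamma w^\nu$ with $\gamma \neq 0$ and $\nu \in \{1,2\}$. Suppose that the numbers $c_t$, $t \in \Z$, satisfy
\begin{equation} \label{hyp}
c_{t-n} = -X(p^{-t})\, c_t, \qquad \sum_{t \in \Z} c_t = 1,
\end{equation}
and, if $\nu=2$, also $\sum_{t} c_t p^t = 0$. Put $Q=p^{\nu n}$. If $z' \in \C^*$ is not an integral power of $p^n$, then, as meromorphic functions of $w \in \C^*$,
\begin{equation} \label{keyeq}
\sum_{t \in \Z} \frac{c_t}{1-p^t w} = m(X(w),Q,z') + \sum_{t=0}^{n-1} c_t\, \frac{j(z'X(p^{-t});Q)}{j(z'X(w);Q)}\, K(p^t w, z'; p^n).
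\end{equation}
\end{lemma}

\begin{proof}
The recurrence makes $c_t$ decay faster than any geometric progression as $|t| \to \infty$, so the left-hand side is a meromorphic function $f(w)$ on $\C^*$. Since $X(w)c_t = -(p^tw)^\nu c_{t-n}$, we have
\begin{equation} \label{fe}
f(p^n w) + X(w) f(w) = \sum_{t \in \Z} c_{t-n}\, \frac{1-(p^t w)^\nu}{1-p^t w} = 1,
\end{equation}
the fraction being $1$ or $1+p^tw$. By \eqref{mb} and \eqref{brules}, a special case of this computation (with $n=1$, $p=q$, $X(w)=w/z$ and $w=xz$) is
\begin{equation} \label{mfe}
m(qx,q,z) + x\, m(x,q,z) = 1.
\end{equation}
As $X(p^nw)=QX(w)$, the function $m(X(w),Q,z')$ therefore satisfies the same equation \eqref{fe} as $f$. By the first rule in \eqref{jrules}, it follows that
\[
g(w) := j(z'X(w);Q)\, \bigl( f(w) - m(X(w),Q,z') \bigr)
\]
satisfies $g(p^nw)=g(w)/z'$.

The theta factor cancels the poles of $m(X(w),Q,z')$. So $g$ has at most simple poles, at the points $w=p^{-t}$, where $(1-p^tw)g(w)$ tends to $c_t\, j(z'X(p^{-t});Q)$. By \eqref{Krules}, the difference
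\[
h(w) := g(w) - \sum_{t=0}^{n-1} c_t\, j(z'X(p^{-t});Q)\, K(p^tw,z';p^n)
\]
is regular at $1,p^{-1},\dots,p^{1-n}$ and satisfies $h(p^nw)=h(w)/z'$. Thus $h$ is holomorphic on $\C^*$. Its Laurent coefficients obey $(p^{nr}-1/z')h_r=0$, so $h=0$, which is \eqref{keyeq}.
\end{proof}

Our first application is to the rank generating functions. Let $\oR_d(w)$ be the series in which the coefficient of $w^rq^n$ counts the overpartitions of $n$ with rank $r$ (for $d=1$) or $M_2$-rank $r$ (for $d=2$). It converges absolutely for $|w|=1$. Lovejoy \cite{Lo1,Lo2} showed that
\begin{equation} \label{gf}
\oR_d(w) = \frac{(-q;q)_\infty}{(q;q)_\infty} \Biggl( 1 + 2\sum_{t \geq 1} \frac{(1-w)(1-w^{-1})(-1)^t q^{t^2+dt}}{(1-wq^{dt})(1-w^{-1}q^{dt})} \Biggr).
\end{equation}
Taking $y=q^{dt}$ in
\[
\frac{(1+w)(1-w^{-1})\,y}{(1-wy)(1-w^{-1}y)} = \frac{1}{1-wy} + \frac{1}{1-wy^{-1}} - 1
\]
puts \eqref{gf} in the known bilateral form (cf.\ \cite[Section 3]{JSS})
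\begin{equation} \label{bilateral}
(1+w)\oR_d(w) = (1-w)\bigl(2A_d(w)-1\bigr), \qquad A_d(w) := \frac{1}{j(q;q^2)} \sum_{t \in \Z} \frac{(-1)^t q^{t^2}}{1-q^{dt}w}.
\end{equation}

\begin{proposition} \label{propDelta}
We have
\begin{align*}
A_1(w) &= m(qw^2,q^2,-1) - \Delta(w^{-2}q,w,-1;q^2), \\
A_2(w) &= m(qw,q^2,-1) + \Delta(wq,q,-1;q^2).
\end{align*}
\end{proposition}

\begin{proof}
The numbers $c_t=(-1)^tq^{t^2}/j(q;q^2)$ have sum $1$ and satisfy $c_{t-1}=-q^{1-2t}c_t$. Moreover $\sum_t c_tq^t=0$, because the terms $t$ and $-1-t$ cancel. Lemma \ref{key} with $p=q^d$, $n=1$, $X(w)=qw^{2/d}$ and $z'=-1$ gives
\[
A_d(w) - m(qw^{2/d},q^2,-1) = \frac{j(-q;q^2)}{j(q,-qw^{2/d};q^2)} \cdot \frac{J_d^3\, j(-w;q^d)}{j(w,-1;q^d)}.
\]
By \eqref{jrules}, the right-hand side equals
\[
\frac{J_2^3\, j(-w,\,-q/w;q^2)}{j(-1,\,w,\,-q/w^2,\,q/w;q^2)} \quad \text{if } d=1, \qquad
-\frac{J_2^3\, j(-q,\,-q^2w;q^2)}{j(-1,\,q,\,-qw,\,q^2w;q^2)} \quad \text{if } d=2.
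\]
By \eqref{delta}, these are $-\Delta(w^{-2}q,w,-1;q^2)$ and $\Delta(wq,q,-1;q^2)$.
\end{proof}

For a function $F$ of $w$, write
\[
\av{F}_{k,n} := \frac1n \sum_{s=0}^{n-1} \zeta_n^{-ks} F(\zeta_n^s).
\]
If $F(w)=\sum_r F_rw^r$ converges absolutely on $|w|=1$, then
\begin{equation} \label{section}
\av{F}_{k,n} = \sum_{r \equiv k \ (\mathrm{mod}\ n)} F_r .
\end{equation}
Our second application is the identity \cite[Theorem 3.9]{hm1} of Hickerson and Mortenson. Their proof also begins with the first equality in \eqref{firststep}, and then breaks the series into pieces. We evaluate it whole.

\begin{proposition} \label{propPsi}
For $0 \leq k<n$ and generic $x$, $z$, $z'$,
\[
\av{m(xw,q,z)}_{k,n} = q^{-\binom{k+1}{2}}(-x)^k\, m\bigl(-q^{\binom n2-nk}(-x)^n, q^{n^2}, z'\bigr) + \Psi_k^n(x,z,z';q).
\]
\end{proposition}

\begin{proof}
We have $\av{(1-uw)^{-1}}_{k,n}=u^k/(1-u^n)$, first for $|u|<1$ by \eqref{section} and then as an identity of rational functions. So \eqref{mb} gives
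\begin{equation} \label{firststep}
\av{m(xw,q,z)}_{k,n} = \sum_{t \in \Z} \frac{b_t\,(q^txz)^k}{1-q^{nt}(xz)^n} = q^{-\binom{k+1}{2}}(-x)^k \sum_{t \in \Z} \frac{b_{t+k}}{1-q^{nt}(xz)^n},
\end{equation}
where the two series agree term by term. By \eqref{brules}, the numbers $c_t=b_{t+k}$ satisfy \eqref{hyp} with $p=q^n$ and $X(w)=-q^{\binom n2-nk}(-z)^{-n}w$. Insert \eqref{keyeq}, evaluated at $w=(xz)^n$, into \eqref{firststep}. We get the stated Appell--Lerch term, plus the sum over $0 \leq t<n$ of
\[
b_t\,(q^txz)^k \cdot \frac{j\bigl(-q^{\binom n2-nk-nt}(-z)^{-n}z';q^{n^2}\bigr)}{j\bigl(-q^{\binom n2-nk}(-x)^nz';q^{n^2}\bigr)} \cdot \frac{J_{n^2}^3\, j\bigl(q^{nt}(xz)^nz';q^{n^2}\bigr)}{j\bigl(q^{nt}(xz)^n,\,z';q^{n^2}\bigr)}.
\]
On using $j(y;q^{n^2})=j(q^{n^2}/y;q^{n^2})$ in the first numerator, this is the $t$-th term of \eqref{psi}.
\end{proof}

\section{Proofs of Theorems \ref{thm1} and \ref{thm2}}

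Both theorems come from one formula, valid for all $a$ and $M$. Put
\[
\mu(x) := m(x,q^2,-1), \qquad G_d(w) := 2\mu(qw^{2/d})-1.
\]
The poles of $\mu$ lie at the points $-q^{2t}$, so $\mu(q^{\pm1}w)$ and $G_d(w)$ are holomorphic near $|w|=1$. By \eqref{section},
\[
\av{(1+w)\oR_d(w)}_{a,M} = \sum_{n \geq 0} \bigl( \oN_d(a,M,n) + \oN_d(a-1,M,n) \bigr) q^n .
\]
The point $w=1$ contributes $\frac2M \sum_n \overline{p}(n)q^n$ to this average. The other $M$-th roots of unity therefore contribute $\oD_d(a,M)+\oD_d(a-1,M)$. We evaluate their contribution by \eqref{bilateral} and Proposition \ref{propDelta}. The $\Delta$ terms give $\Theta_d(a,M)$. The remaining terms give $\av{(1-w)G_d(w)}_{a,M}$, since $(1-w)G_d(w)$ vanishes at $w=1$. Hence
\begin{equation} \label{master}
\oD_d(a,M) + \oD_d(a-1,M) = \av{G_d}_{a,M} - \av{G_d}_{a-1,M} + \Theta_d(a,M).
\end{equation}
For $0 \leq k<n$, Proposition \ref{propPsi} in base $q^2$ with $z=-1$ and $x=q^{\pm1}$ reads
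\begin{align}
U_k^n &:= \av{\mu(qw)}_{k,n} \notag \\
&\phantom{:}= (-1)^k q^{-k^2} m\bigl((-1)^{n+1}q^{n^2-2nk},q^{2n^2},z'\bigr) + \Psi_k^n(q,-1,z';q^2), \label{U} \\
V_k^n &:= q^{-1}\av{\mu(q^{-1}w)}_{k,n} \notag \\
&\phantom{:}= (-1)^k q^{-(k+1)^2} m\bigl((-1)^{n+1}q^{n^2-2n(k+1)},q^{2n^2},z'\bigr) + q^{-1}\Psi_k^n(q^{-1},-1,z';q^2). \label{V}
\end{align}
The denominators not involving $z'$ are non-zero, because $2n^2$ does not divide $n(2t\pm1)$. Thus any generic $z'$ may be chosen, independently in each use of \eqref{U} or \eqref{V}. It remains to match residue classes by means of \eqref{section}.

\begin{proof}[Proof of Theorem \ref{thm1}]
We have
\begin{equation} \label{G1}
G_1(w) = 1 - 2q^{-1}w^2\mu(q^{-1}w^2) = 1 - 2\mu(qw^{-2}).
\end{equation}
The first form comes from \eqref{mfe}. The second comes from $\mu(qy)+\mu(q/y)=1$, which follows on replacing $t$ by $-1-t$ in
\[
\mu(qy) = \frac{1}{j(-1;q^2)} \sum_{t \in \Z} \frac{q^{t^2+t}}{1+q^{2t+1}y}
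\]
and using $(1+u)^{-1}+(1+u^{-1})^{-1}=1$.

Let $a$ and $M$ be even. Then $\av{G_1}_{a-1,M}=0$, as $G_1$ is an even function. Also $2r+2 \equiv a \pmod M$ if and only if $r \equiv \frac a2-1 \pmod{\frac M2}$, so the first form in \eqref{G1} gives
\[
\av{G_1}_{a,M} = \chi(a=M) - 2V_{a/2-1}^{M/2}.
\]
Together with \eqref{master} and \eqref{V}, this is ($i$).

Let $M$ be odd. The second form in \eqref{G1} gives
\[
\av{G_1}_{a,M} - \av{G_1}_{a-1,M} = \chi(a=M) - 2U_k^M + 2U_l^M,
\]
where $0 \leq k,l<M$ are determined by $-2k \equiv a$ and $-2l \equiv a-1 \pmod M$. Explicitly,
\[
(k,l) = \Bigl(\frac{2M-a}{2}, \frac{M+1-a}{2}\Bigr) \ \text{ for even } a, \qquad
(k,l) = \Bigl(\frac{M-a}{2}, \frac{2M-a+1}{2}\Bigr) \ \text{ for odd } a.
\]
Now \eqref{master} and \eqref{U}, with $z'$ for $k$ and $z''$ for $l$, give ($ii$) and ($iii$).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $G_2(w)=2\mu(qw)-1$ and $1 \leq a \leq M-1$,
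\[
\av{G_2}_{a,M} - \av{G_2}_{a-1,M} = \chi(a=1) + 2U_a^M - 2U_{a-1}^M .
\]
Apply \eqref{master} and \eqref{U}, with $z'$ for $a$ and $z''$ for $a-1$.
\end{proof}

\section{The $M_d$-rank revisited}

For an arbitrary positive integer $d$, the right-hand side of \eqref{gf} is the generating function of the $M_d$-rank \cite{JSS}, and \eqref{bilateral} remains valid. Lemma \ref{key} evaluates it with no further work.

\begin{proposition} \label{propd}
Let $(n,\nu)=(d,2)$ for odd $d$ and $(n,\nu)=(d/2,1)$ for even $d$, and put $\gamma=(-1)^{n+1}q^{n^2}$. For generic $w$ and $z'$,
\[
A_d(w) = m(\gamma w^\nu,q^{2n^2},z') + \sum_{t=0}^{n-1} \frac{(-1)^tq^{t^2}\, j(\gamma q^{-2nt}z';q^{2n^2})}{j(q;q^2)\, j(\gamma w^\nu z';q^{2n^2})}\, K(q^{dt}w,z';q^{dn}).
\]
\end{proposition}

\begin{proof}
Take $p=q^d$ and $c_t=(-1)^tq^{t^2}/j(q;q^2)$ in Lemma \ref{key}. Since $d\nu=2n$, we have $c_{t-n}=-\gamma p^{-\nu t}c_t$. For odd $d$, the terms $t$ and $-d-t$ of $\sum_t c_tp^t$ cancel.
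\end{proof}

This is a counterpart of \cite[Proposition 2.4]{AOS}, from which the deviation formulas of that paper are derived. For odd $d$, the formula there has $2d$ theta quotients and involves $d$-th roots of $w$, whereas Proposition \ref{propd} has $d$ quotients and only integral powers.

\end{document}
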